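# The calculation of viscosity from four snapshots of a first principles trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Green-Kubo viscosity of a liquid in a large periodic cell can be obtained from the atomic positions and velocities at four instants of one equilibrium trajectory. No stress tensor, hydrodynamic fit or extrapolation is needed. For many-body forces that are nearsighted, we prove that the bias relative to the Green-Kubo plateau vanishes faster than any power of the number of atoms $N$. When static correlations have short range, the statistical error falls as $N^{-1/2}$, apart from logarithms, whereas that of the standard method is independent of $N$. The assumptions on the forces are verified for a tight-binding metal at every density and temperature. The results are asymptotic in $N$, and no simulations are reported.

---

First principles molecular dynamics [1] has been used to calculate viscosities since the work of Alfè and Gillan [2], who reached a statistical error of about 5% for liquid aluminum with 64 atoms and a run of 80 ps. They pointed out that a collective coefficient is more expensive than a single-particle one by a factor proportional to the system size, because it cannot be averaged over the atoms. Cepstral analysis [3] and machine-learned potentials [4] have since brought better error control and much larger cells, but this factor has remained. We show here that it can be removed, up to logarithms, and that the stress is not needed at all. We then illustrate the result for a model metal whose forces come from its electronic structure.

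The viscosity can be calculated by driving the liquid or by observing it in equilibrium [5]. In the first approach a shear rate $\dot\gamma$ gives noise of order $1/\dot\gamma\sqrt N$ and a nonlinear bias, normally of order $\dot\gamma^2$. Without extrapolation, the error for a given duration is then of order $N^{-1/3}$. Subtracting an unperturbed trajectory [6] helps only until chaos separates the two runs. The second approach uses the Green-Kubo (GK) integral

$$\eta(t)=\int_0^t dt'\,\phi(t'),\qquad \phi(t)=\beta V\langle \delta P_{xy}(t)\,\delta P_{xy}(0)\rangle , \tag{1}$$

where $V$ is the volume, $\beta=1/k_BT$, and $\delta P_{xy}$ is the fluctuation of the stress. The viscosity $\eta$ is the plateau that $\eta(t)$ reaches after some time $\tau$. In the well-tested Gaussian approximation, a run of length $t_{\rm sim}$ gives the error $2\eta(\tau/t_{\rm sim})^{1/2}$, whatever the value of $N$ [7,8].

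There are several other equilibrium methods. The size dependence of self-diffusion yields $\eta$, but again with an error nearly independent of $N$ [9]. Transverse-current correlations [10] avoid the stress, at the price of an extrapolation to zero wavevector. The work closest to ours is the numerical study of Smith, Dini and Heyes [11]. They divide the stress of a Lennard-Jones liquid among subvolumes and discard correlations between subvolumes too distant to have influenced each other. We use the same idea of spatial truncation. Their method, however, needs a local stress, which is not unique and is not normally provided by a first principles calculation.

We apply the truncation instead to Helfand's second moment of the momentum correlations [12]. His formula cannot be used as it stands in a periodic cell [13]. Its repair by boundary terms [14] reproduces the time integral of the total stress, and hence the GK noise. What is new here is a proof that the truncated moment gives the GK plateau of the periodic cell for many-body forces, together with a bound on its noise that grows only as a power of $\tau$, however chaotic the motion.

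We consider atoms of finitely many species in a cubic cell of side $L$, at fixed density and temperature. Their positions, velocities, momenta and forces are $\mathbf r_i,\mathbf v_i,\mathbf p_i,\mathbf F_i$, and separations refer to the nearest image. The initial state is canonical, and the motion follows Newton's equations without a thermostat. We use fixed microscopic units, and $c$ denotes positive constants independent of $N$, which may change from line to line.

The potential energy is $\sum_{i<k}u(|\mathbf r_i-\mathbf r_k|)+W$. The core repulsion $u\ge0$ is smooth for $r>0$, vanishes for $r\ge1$ and diverges at the origin. It and its first two derivatives are bounded by a power of $1/r$. The many-body energy $W$ is translation invariant and twice continuously differentiable in the positions and the strain. We write $\mathbf F^W_i$ for its forces and $\Phi^W=-\partial W/\partial\gamma$ for its virial under the shear $x\to x+\gamma y$ of atoms and cell. No division of $W$ among the atoms is assumed.

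A configuration is called *$n$-regular* if no sphere of unit radius contains more than $n$ atoms and no two atoms are closer than $1/n$. We make three assumptions, for some constant $A$ and all $n\ge1$. In the last two, $\xi=An^A$, and $\Delta$ is the change caused by moving one atom $k$ from $\mathbf z$ to $\mathbf z'$, both configurations having at most $n$ atoms in any unit sphere.

(i) The system does not collapse: a configuration fails to be $n$-regular with probability at most $N^A\exp(-n^{1/A}/A)$.

(ii) The forces are nearsighted [15]: $|\mathbf F_i^W|\le\xi$, and for $i\ne k$

$$|\Delta\mathbf F^W_i|\le \xi\,|\mathbf z-\mathbf z'|\left(e^{-|\mathbf z-\mathbf r_i|/\xi}+e^{-|\mathbf z'-\mathbf r_i|/\xi}\right). \tag{2}$$

(iii) The virial differs from the moment of the forces only through interactions across the cell faces. Precisely, $\Phi^W$ and its gradient are bounded by $N^A$. Moreover, if coordinates are taken in the cell centered on any chosen point, and $\mathbf z,\mathbf z'$ are within $L/8$ of that point, then

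$$\Big|\Delta\Big(\Phi^W-\sum_i y_iF^W_{ix}\Big)\Big|\le N^Ae^{-L/\xi}\,|\mathbf z-\mathbf z'| . \tag{3}$$

Our method is as follows. Fix a smooth function $\chi(s)$ equal to 1 for $s\le1$ and 0 for $s\ge2$, and set $K(\mathbf r)=\tfrac12y^2\chi(|\mathbf r|/R)$. From the snapshots at times $0,\tau,2\tau,3\tau$, form

$$M(t)=\frac{\beta}{V}\sum_{i,j}K\big(\mathbf r_i(t)-\mathbf r_j(0)\big)\,p_{ix}(t)\,p_{jx}(0), \tag{4}$$

$$\hat\eta=\frac{-5M(\tau)+8M(2\tau)-3M(3\tau)}{2\tau}. \tag{5}$$

This is to be compared with a weighted mean of the GK integral of the same cell over its plateau,

$$\eta_\tau=\frac1{2\tau}\left[5\int_\tau^{2\tau}dt\,\eta(t)-3\int_{2\tau}^{3\tau}dt\,\eta(t)\right]. \tag{6}$$

If $\phi$ vanishes beyond $\tau$, as assumed in Ref. [2], then $\eta_\tau=\eta$. In general $|\eta_\tau-\eta|\le4\max_{\tau\le t\le3\tau}|\eta(t)-\eta|$.

Two static quantities enter the error. With $\|X\|_p=\langle|X|^p\rangle^{1/p}$, let $\rho_R$ be the 4-norm of the mean mass density in a sphere of radius $R$. By (i) it is at most a power of $\ln N$, and in a homogeneous liquid it is close to the density. Next, let $\psi_{\mathbf o}$ be a function of the arrangement of atoms within $4R$ of a point $\mathbf o$, translated along with $\mathbf o$. We define $\kappa$ as the smallest number such that

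$${\rm Var}\left[\frac1V\int d\mathbf o\,\psi_{\mathbf o}\right]\le\kappa\,\frac{R^3}{V}\,\|\psi\|_4^2 \tag{7}$$

for all such functions. It is bounded when static correlations have short range. For example, it suffices that the covariance of $\psi_{\mathbf o}$ and $\psi_{\mathbf o'}$ be at most $c\|\psi\|_4^2\,(R^4/|\mathbf o-\mathbf o'|^4+R^3/V)$, where the last term allows for the fixed number of atoms. The averaging of single-particle properties over atoms relies on a condition of the same kind.

We call a quantity *negligible* if it decreases faster than every power of $N$, and write $\simeq$ for equality up to such terms. Our result is the following.

*Under assumptions (i)–(iii) there is an exponent $b$ such that, uniformly for $\tau\ge1$ and $\tau(\ln N)^b\le R\le L/10$,*

$$\langle\hat\eta\rangle\simeq\eta_\tau , \tag{8}$$

$${\rm Var}\,\hat\eta\le c_\chi(1+\kappa)\left(\frac{\rho_RR^2}{\tau}\right)^2\frac{R^3}{V}+\text{negligible terms}, \tag{9}$$

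*where $c_\chi$ depends only on $\chi$.*

For bounded $\kappa$ and the smallest allowed $R$, the root mean square error is therefore at most $\tau^{5/2}N^{-1/2}$ times a power of $\ln N$. No ergodicity or hydrodynamic behavior is assumed. To prove the result we first bound the spread of a disturbance, and then calculate the mean and the variance of $M(t)$.

We begin by excluding rare trajectories. A quantity bounded by a fixed power of $\ln N$ will be called *logarithmic*. Put $n_0=(\ln N)^{2A}$. The state is canonical at each of the at most $3LN+1$ multiples of $1/N$ in $[0,3\tau]$. By (i) and the Maxwell distribution, except with negligible probability, it is $n_0$-regular at all these times and all speeds are below $\ln N$.

Start from one of these times. As long as no atom has moved by $1/4n_0$, the configuration is $n$-regular with $n=cn_0$, and the forces are logarithmic. During a time $1/N$ the speeds therefore stay below $2\ln N$, and no atom moves that far. So the whole trajectory is $n$-regular, with speeds below $2\ln N$. We call such a trajectory regular.

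Every quantity averaged below is bounded by a polynomial in $N$, the speeds and the inverse of the smallest separation, at the times involved. By (i) its moments are at most powers of $N$. This justifies differentiating the averages with respect to time. By the Schwarz inequality, it also shows that irregular trajectories contribute negligibly.

On regular trajectories nothing changes if $u$ is switched off smoothly between $r=1/n$ and $r=1/2n$. The modified core has unit range and logarithmic derivatives, and it contributes to the difference in Eq. (3) only through pairs that straddle a face. Hence we may use (ii) and (iii) for the total forces $\mathbf F_i$ and total virial $\Phi$, with a logarithmic $\xi\ge1$, whenever no unit sphere holds more than $2n$ atoms. This includes all configurations met in turning one regular configuration into another by moving the atoms one at a time.

The spread of a disturbance is bounded by an argument of the Lieb-Robinson type [16]. Take two regular trajectories, unprimed and primed, whose initial states differ only for atoms that lie in a set $S$ in both. Let $d_i(t)$ be the larger of the distances of $\mathbf r_i(t)$ and $\mathbf r_i'(t)$ from $S$, and put

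$$\delta_i=|\mathbf r_i-\mathbf r'_i|+|\mathbf v_i-\mathbf v'_i|,\qquad X(t)=\max_i\,e^{d_i/2\xi}\delta_i .$$

Then $X(0)\le cL$. To compare the forces on atom $i$, suppose that $\mathbf r_i$ is its more distant position; otherwise exchange the trajectories. Move the other atoms to their primed positions one at a time. For $\mathbf z=\mathbf r_k$ or $\mathbf r_k'$ we have $d_i\le d_k+|\mathbf z-\mathbf r_i|$, so that

$$e^{d_i/2\xi}\,\delta_k\,e^{-|\mathbf z-\mathbf r_i|/\xi}\le X\,e^{-|\mathbf z-\mathbf r_i|/2\xi}.$$

The sum of the right side over all these positions is at most $cn\xi^3X$. Finally move atom $i$ itself. Since $\sum_k\mathbf F_k=0$, Eq. (2) shows that this changes $\mathbf F_i$ by at most $cn\xi^4\delta_i$. Altogether,

$$e^{d_i/2\xi}\,|\mathbf F_i-\mathbf F_i'|\le cn\xi^4X. \tag{10}$$

Also $|\dot d_i|\le2\ln N$. The time derivative of each $e^{d_i/2\xi}\delta_i$ is thus at most $\Gamma X$, with $\Gamma$ logarithmic, and Gronwall's inequality gives $X(t)\le cLe^{\Gamma t}$. With $\ell=2\xi[3\Gamma\tau+(\ln N)^2]$ it follows that, for $0\le t\le3\tau$,

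$$\mathbf r_i\simeq\mathbf r'_i,\quad\mathbf v_i\simeq\mathbf v'_i,\quad\mathbf F_i\simeq\mathbf F'_i\qquad\text{whenever } d_i\ge\ell . \tag{11}$$

We choose $b$ so that $R\ge2\ell$. Then $\ell\le L/20$, and both $e^{-\ell/\xi}$ and $e^{-L/\xi}$ are negligible.

We now calculate the mean of $M(t)$. For a smooth periodic function $f$, let $G[f]=\sum_if(\mathbf r_i)p_{ix}$. Newton's equations and $\sum_k\mathbf F_k=0$ give

$$\dot G[f]=\sum_i\big[f(\mathbf r_i)F_{ix}+p_{ix}\mathbf v_i\!\cdot\!\nabla f(\mathbf r_i)\big],\qquad \ddot G[f]=\sum_jB_j[f], \tag{12}$$

$$B_j[f]=\sum_{k\ne j}[f(\mathbf r_k)-f(\mathbf r_j)]\,\mathbf v_j\!\cdot\!\nabla_jF_{kx}+(2F_{jx}\mathbf v_j+v_{jx}\mathbf F_j)\!\cdot\!\nabla f(\mathbf r_j)+p_{jx}(\mathbf v_j\!\cdot\!\nabla)^2f(\mathbf r_j). \tag{13}$$

Similarly, the extensive stress $\Pi=VP_{xy}=\Phi+\sum_ip_{ix}v_{iy}$ obeys

$$\dot\Pi=\sum_ja_j,\qquad a_j=\mathbf v_j\!\cdot\!\nabla_j\Phi+F_{jx}v_{jy}+v_{jx}F_{jy}. \tag{14}$$

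Let $Y(\mathbf z)$ be the value at time $t$ of $\dot G[f]$ for $f(\mathbf r)=K(\mathbf r-\mathbf z)$. By stationarity, time derivatives can be transferred to time zero, each with a change of sign:

$$\frac{d^3\langle M\rangle}{dt^3}=\frac\beta V\sum_j\langle B_j[Y]\rangle,\qquad\frac{d\phi}{dt}=-\frac\beta V\sum_j\langle a_j\,\Pi(t)\rangle . \tag{15}$$

Here $a_j$ and the coefficients of $B_j$ are evaluated at time zero. Both are odd in $\mathbf v_j(0)$, and reversing this one velocity preserves the canonical distribution. Let $\Delta_j$ denote the value of a quantity on the original trajectory minus its value on the trajectory with $\mathbf v_j(0)$ reversed. Then

$$\frac{d^3\langle M\rangle}{dt^3}-\frac{d\phi}{dt}=\frac{\beta}{2V}\sum_j\big\langle B_j[\Delta_jY]+a_j\,\Delta_j\Pi(t)\big\rangle . \tag{16}$$

We show that the two terms cancel when both trajectories are regular. Center the cell on $\mathbf r_j(0)$, take this point as the origin and as the set $S$, and call an atom *inner* if $d_i(t)<\ell$. By Eq. (11), only the inner atoms are appreciably affected by the reversal.

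Move the inner atoms one at a time from their unprimed to their primed positions. By Eq. (3), $\Phi$ and $\sum_iy_iF_{ix}$ change by the same amount, up to negligible terms. Moving the remaining atoms then alters $\Phi$ and all forces negligibly, and the forces on these atoms agree in the two trajectories by Eq. (11). Therefore

$$\Delta_j\Pi(t)\simeq\Delta_j\!\sum_{\rm inner}(y_iF_{ix}+p_{ix}v_{iy}),\qquad\Delta_j\!\sum_{\rm inner}F_{ix}\simeq0, \tag{17}$$

where the second relation uses $\sum_i\mathbf F_i=0$.

For an inner atom and $|\mathbf z|\le\ell$, the cutoff is inactive and $K(\mathbf r_i-\mathbf z)=\frac12(y_i-z_y)^2$. We insert this in Eq. (12), expand in $z_y$, and use Eq. (17). The result is

$$\Delta_jY(\mathbf z)\simeq{\rm const}-z_y\,\Delta_j\Pi(t)\qquad(|\mathbf z|\le\ell), \tag{18}$$

and it holds also for the first two derivatives in $\mathbf z$.

Now $B_j$ annihilates constants, and by Eq. (2) the terms of Eq. (13) with $|\mathbf r_k|>\ell$ are negligible. Thus $B_j[\Delta_jY]\simeq-B_j[y]\,\Delta_j\Pi(t)$, where $y$ is the coordinate in the centered cell. Equation (13) gives

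$$B_j[y]=\mathbf v_j\!\cdot\!\nabla_j\Big(\sum_ky_kF_{kx}\Big)+F_{jx}v_{jy}+v_{jx}F_{jy}\simeq a_j , \tag{19}$$

the last step being Eq. (3) for an infinitesimal move. So the right side of Eq. (16) is negligible.

At $t=0$ the derivative $d\langle M\rangle/dt$ vanishes, because $\dot G$ is even and $G$ is odd under reversal of all velocities. Three integrations give

$$\langle M(t)\rangle\simeq\langle M(0)\rangle+\tfrac12\mu t^2+\int_0^tdt'\,\eta(t'), \tag{20}$$

with $\mu$ independent of $t$. The weights in Eq. (5) eliminate the first two terms, since $-5+8-3=0$ and $-5+32-27=0$. The last term gives Eq. (6), which proves Eq. (8). As a check on the normalization, only $i=j$ contributes for free atoms, and for large $R$ one finds $\langle M\rangle=Nk_BTt^2/2V$. This agrees with Eq. (20), with $\phi=Nk_BT/V$ and $\mu=0$.

To bound the variance we write $M(t)=V^{-1}\int d\mathbf o\,Z_{\mathbf o}$, where

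$$Z_{\mathbf o}=\frac{3\beta}{4\pi R^3}\sum_{j:\,|\mathbf r_j(0)-\mathbf o|<R}\ \sum_iK\big(\mathbf r_i(t)-\mathbf r_j(0)\big)\,p_{ix}(t)\,p_{jx}(0). \tag{21}$$

Only atoms $i$ within $3R$ of $\mathbf o$ at time $t$ contribute. Write $K(\mathbf r)=\int d\mathbf k\,\tilde K(\mathbf k)e^{i\mathbf k\cdot\mathbf r}$, so that $\int d\mathbf k\,|\tilde K|=cR^2$ by scaling. For each $\mathbf k$ the double sum factorizes into two sums of the form $\sum p_{ix}e^{\pm i\mathbf k\cdot\mathbf r_i}$, over spheres of radii $3R$ and $R$.

Each factor refers to a single instant. Given the positions at that instant, its real and imaginary parts are centered Gaussians, with variance at most $k_BT$ times the mass in the sphere. Its 8-norm is therefore at most $c(k_BT\rho_RR^3)^{1/2}$. The Minkowski and Hölder inequalities then give

$$\|Z_{\mathbf o}\|_4\le c\,\rho_RR^2 , \tag{22}$$

whatever the correlation between the two instants.

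Next, keep the initial positions and velocities of the atoms within $4R$ of $\mathbf o$, and redraw the other atoms from their conditional canonical distribution. The new state is again canonical, so both trajectories are regular except with negligible probability. Take $S$ to be the exterior of this sphere. An atom $i$ that contributes to Eq. (21) in either trajectory has $d_i\ge R$, so $Z_{\mathbf o}\simeq Z'_{\mathbf o}$ by Eq. (11). Averaging over the redrawn atoms, we may replace $Z_{\mathbf o}$, with negligible mean square error, by its conditional mean $\bar Z_{\mathbf o}$. This depends only on the initial state in the sphere, and it still obeys Eq. (22).

For fixed initial positions the initial velocities are independent. Hence $\bar Z_{\mathbf o}$ and $\bar Z_{\mathbf o'}$ are conditionally independent when $|\mathbf o-\mathbf o'|>8R$, and the mean conditional variance of $V^{-1}\int d\mathbf o\,\bar Z_{\mathbf o}$ is at most $c(R^3/V)\|Z\|_4^2$. The velocity average of $\bar Z_{\mathbf o}$ is a function of the kind appearing in Eq. (7), so the variance of the conditional mean is at most $\kappa(R^3/V)\|Z\|_4^2$. Adding the two gives ${\rm Var}\,M(t)\le c(1+\kappa)\rho_R^2R^7/V$, up to negligible terms, with $c$ depending only on $\chi$. With Eq. (5) this proves Eq. (9).

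A tight-binding metal provides an example in which (i)–(iii) can be derived. Let the Hamiltonian matrix $h$ have one orbital per atom, zero diagonal elements, and smooth hopping integrals that vanish beyond $r=1/2$. For electrons at temperature $T$ and fixed Fermi level $\epsilon_F$,

$$W={\rm Tr}\,g(h),\qquad g(\epsilon)=-2k_BT\ln\big[1+e^{-\beta(\epsilon-\epsilon_F)}\big]. \tag{23}$$

We take $u(r)\ge c/r$ for $r\le1/2$. The locality of such models is known [17,18]. We repeat the polynomial argument [18] because we need its dependence on $n$.

While one atom is moved, the spectrum of $h$ stays in a fixed interval $[-cn,cn]$. The function $g$ is analytic, with at most linear growth, for $|{\rm Im}\,\epsilon|\le\pi k_BT/2$. Its Chebyshev coefficient of degree $l$ on this interval is therefore at most $cn\,e^{-l/cn}$. The Chebyshev polynomials satisfy $|T_l'|\le l^2$ and $|T_l''|\le l^4$ on $[-1,1]$. Hence the first two derivatives of ${\rm Tr}\,T_l(h/cn)$ with respect to given atoms are bounded by a polynomial in $l$ and $n$. Derivatives involving the strain have at most an extra power of $N$.

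This trace is a sum over closed paths of at most $l$ hops. It contributes to $\Delta\mathbf F^W_i$ only if $\mathbf z$ or $\mathbf z'$ is within a distance $l$ of $\mathbf r_i$, and summation over $l$ gives (ii). A path that crosses no cell face contributes equally to $\Phi^W$ and to $\sum_iy_iF^W_{ix}$. Only degrees $l\ge L/4$ can therefore contribute to Eq. (3), which gives (iii).

For (i), consider the energy $E(\mathbf z)$ needed to insert an atom at $\mathbf z$, and let $s(\mathbf z)=\sum_iu(|\mathbf z-\mathbf r_i|)$. Coupling the atom to $\nu$ neighbors perturbs $h$ by a matrix of trace norm at most $c\sqrt\nu$. Since $|g'|\le2$, this changes $W$ by at most $c(1+\sqrt\nu)$, while $s\ge c\nu$. Thus

$$\tfrac12s(\mathbf z)-c\le E(\mathbf z)\le2s(\mathbf z)+c . \tag{24}$$

Choose a fixed radius $r_0$ with $4\pi r_0^3N/3\le V/2$. At least half the cell is further than $r_0$ from every atom, and the mean of $s$ over that part is at most $(2N/V)\int_{r>r_0}d\mathbf r\,u$. Jensen's inequality gives $\int d\mathbf z\,e^{-\beta E}\ge V/c$.

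The probability density of one atom, given all the others, is therefore at most $(c/V)e^{-\beta s/2}$. It follows that some pair is closer than $1/n$ with probability at most $cN^2e^{-n/c}$. It also follows, on covering the cell by spheres of radius 2, that some unit sphere holds more than $n$ atoms with probability at most $cVc^n/n!$. This proves (i). Equations (8) and (9) thus hold for this metal at every density and nonzero temperature.

For a dense liquid, the boundedness of $\kappa$ remains a physical assumption. A sufficient bound can be proved for dilute fluids with any many-body potential that obeys Eq. (24) and has finite range, in the sense that $E(\mathbf z)$ depends only on atoms within a fixed distance. Moving one atom then changes the conditional distribution of another by at most $\alpha/N$ in total variation, where $\alpha=cN/V$ and $c$ stays bounded at low density. When $\alpha<1$, Wu's theorem [19] states that ${\rm Var}\,\Psi\le(1-\alpha)^{-1}\sum_k\langle{\rm Var}_k\Psi\rangle$ for any square-integrable $\Psi$, where ${\rm Var}_k$ is the variance over atom $k$ with the others fixed.

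Take for $\Psi$ the average in Eq. (7). Redrawing atom $k$ affects only points $\mathbf o$ within $4R$ of its old or new position. The Schwarz inequality then bounds the sum over $k$ by $c(R^3/V)\langle\psi_{\mathbf o}^2(N_{\mathbf o}+R^3)\rangle$, where $N_{\mathbf o}$ is the number of atoms within $4R$ of $\mathbf o$. The bound on the conditional density gives $\|N_{\mathbf o}\|_2\le cR^3$, so $\kappa\le cR^3$. For such fluids (i)–(iii) alone give an error of at most $\tau^4N^{-1/2}$, up to logarithms.

One may ask what is gained in computing effort. For fixed $\tau$, averaging $\hat\eta$ over independent runs of total length $t_{\rm sim}$ gives an error of order $(Nt_{\rm sim})^{-1/2}$, up to logarithms. In the same cell, Eq. (1) gives $t_{\rm sim}^{-1/2}$. With linear-scaling forces, a larger cell therefore costs only logarithmically more for the same precision, until a single run suffices. If the finite-size error of $\eta_\tau$ is of order $1/N$, as is often presumed [8], a total accuracy $\varepsilon$ requires about $\varepsilon^{-2}$ atom-steps in place of $\varepsilon^{-3}$, not counting equilibration.

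Because the bound is polynomial in $\tau$, it also covers long-time tails. Suppose that $\kappa$ is bounded and that $|\eta(t)-\eta|\le ct^{-1/2}$ on $[\tau,3\tau]$. Then $\tau=N^{1/6}$ gives the full viscosity from four snapshots with error $N^{-1/12}$, up to logarithms.

These gains require a cell much larger than the distance a disturbance travels in the time $3\tau$. They do not apply to 64 atoms, and we claim no saving where so small a cell is already accurate enough. Our constants are not optimized, and the size at which the method becomes advantageous must be found by simulation. For self-consistent density functional theory, (i)–(iii) are assumptions. Nearsightedness is expected for metals at finite temperature, such as aluminum and the iron alloys of the Earth's core, but Eq. (2) excludes unscreened Coulomb forces.

The bulk viscosity $\zeta$ can be obtained from the same four snapshots. Every step above remains valid if $y$ is replaced by $x$ in $K$, in the strain and in the stress. The correlation function $\phi$ then tends to a nonzero constant, because the energy fluctuates between canonical initial states. Such a constant adds a term linear in $t$ to $\eta(t)$, which drops out of Eq. (6). Equation (5) therefore estimates the longitudinal viscosity $\zeta+\frac43\eta$, with no need to know the equation of state.

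In conclusion, we have proved that the GK plateau of a large periodic system with nearsighted many-body forces can be recovered from positions and velocities alone, with negligible bias. When static correlations have short range, the statistical error decreases as $N^{-1/2}$, up to logarithms. The shear and bulk viscosities can therefore be averaged over the atoms in the same way as the diffusion coefficient.

---

[1] R. Car and M. Parrinello, Phys. Rev. Lett. **55**, 2471 (1985).

[2] D. Alfè and M. J. Gillan, Phys. Rev. Lett. **81**, 5161 (1998); arXiv:cond-mat/9805082.

[3] L. Ercole, A. Marcolongo and S. Baroni, Sci. Rep. **7**, 15835 (2017).

[4] C. Malosso, L. Zhang, R. Car, S. Baroni and D. Tisi, npj Comput. Mater. **8**, 139 (2022).

[5] For a review, see N. Blassel *et al.*, arXiv:2605.10507.

[6] G. Ciccotti and G. Jacucci, Phys. Rev. Lett. **35**, 789 (1975).

[7] R. Zwanzig and N. K. Ailawadi, Phys. Rev. **182**, 280 (1969).

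[8] K.-S. Kim, M. H. Han, C. Kim, Z. Li, G. E. Karniadakis and E. K. Lee, J. Chem. Phys. **149**, 044510 (2018).

[9] M. Brandt, R. Ludwig and D. Paschek, arXiv:2608.05845.

[10] B. J. Palmer, Phys. Rev. E **49**, 359 (1994).

[11] E. R. Smith, D. Dini and D. M. Heyes, arXiv:2609.23905.

[12] E. Helfand, Phys. Rev. **119**, 1 (1960). For second moments in infinite systems, see H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[13] M. P. Allen, D. Brown and A. J. Masters, Phys. Rev. E **49**, 2488 (1994).

[14] S. Viscardy, J. Servantie and P. Gaspard, J. Chem. Phys. **126**, 184512 (2007).

[15] E. Prodan and W. Kohn, Proc. Natl. Acad. Sci. USA **102**, 11635 (2005).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo, J. Stat. Phys. **19**, 499 (1978).

[17] H. Chen and C. Ortner, Multiscale Model. Simul. **14**, 232 (2016).

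[18] M. Benzi, P. Boito and N. Razouk, SIAM Rev. **55**, 3 (2013).

[19] L. Wu, Ann. Probab. **34**, 1960 (2006).
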